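\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\bD}{\mathbf D}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Schr\"odinger maps to a K\"ahler manifold]{A short proof of scattering for two dimensional Schr\"odinger maps to a K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, which uses no heat flow, that Schr\"odinger maps from the plane to a compact K\"ahler manifold are global and scatter when the data have bounded energy and small critical Besov norm.
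\end{abstract}

\maketitle

\section{Introduction}

Let $(\cN,J,h)$ be a compact K\"ahler manifold of real dimension $2n$, isometrically embedded in $\R^N$. We study solutions $u:\R\times\R^2\to\cN$ of the Schr\"odinger map equation
\begin{equation}\label{SM}
u_t=J\,\bD_l\partial_l u,\qquad u|_{t=0}=u_0 .
\end{equation}
The symbol $\bD$ stands for the pullback of the Levi-Civita connection, and $\nabla$ will always be the ordinary gradient in $x$. The index $l$ is summed over $1,2$ when repeated. For a flat target \eqref{SM} is the free Schr\"odinger equation, and for the round sphere it is $u_t=u\times\Delta u$. The norm $\|\nabla u(t)\|_{L^2}$ is conserved, and it is invariant under the scaling $u(\lambda^2t,\lambda x)$.

Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT} proved global regularity for maps to $\mathbb S^2$ with small energy. Li \cite{Li} extended this to compact K\"ahler targets and proved scattering. Both proofs combine the caloric gauge, which is built from the harmonic map heat flow, with lateral and Galilean function spaces. Smith \cite{Smith}, Dodson \cite{D12,D17} and Dodson and Smith \cite{DS} brought bilinear estimates of interaction Morawetz type into the problem. Using such estimates and the caloric gauge, Dodson and Marzuola \cite{DM} replaced small energy by smallness in a Besov space. More recently, Bejenaru \cite{Bej} gave a new proof for data small in the $\ell^1$ critical Besov space. Chung and Han \cite{CH} studied continuation criteria for the sphere, again using the heat flow.

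This paper gives a new proof of the main theorem of \cite{DM}. We keep the notation of that paper for the data.

\begin{definition}
For $Q\in\cN$, let $\mathcal H_Q$ be the set of maps $u:\R^2\to\cN$ with $u-Q\in H^k$ for all $k$, with the topology given by these norms. With $P_j$, $j\in\mathbb Z$, the usual Littlewood--Paley projections, put
\[
\|f\|_{\cB}=\sup_j\|P_jf\|_{L^2},\qquad
\|f\|_{B^1_{\infty,2}}=\sup_j2^j\|P_jf\|_{L^2}\sim\|\nabla f\|_{\cB}.
\]
\end{definition}

\begin{theorem}\label{main}
Let $Q\in\cN$ and $E>0$. There is $\epsilon_*=\epsilon_*(E,\cN)>0$ with the following property. If $u_0\in\mathcal H_Q$ and
\begin{equation}\label{data}
\|\nabla u_0\|_{L^2}\le E,\qquad \|u_0-Q\|_{B^1_{\infty,2}}\le\epsilon_*,
\end{equation}
then \eqref{SM} has a unique global solution $u\in C(\R;\mathcal H_Q)$, and
\begin{equation}\label{decay}
\|u(t)-Q\|_{L^\infty}\to0\qquad\text{as }|t|\to\infty .
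\end{equation}
Moreover, there are $h_\pm:\R^2\to\C^N$, lying in every $H^k$, such that for every $k$
\begin{equation}\label{scat}
\|u(t)-Q-\Re(e^{it\Delta}h_\pm)\|_{H^k}\to0\qquad\text{as }t\to\pm\infty .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{DM,Li}, scattering is stated in $\dot H^1$, with a sum of terms $\Re(e^{it\Delta}h^j_+)$ and $\Im(e^{it\Delta}g^j_+)$. That statement follows from \eqref{scat} with $h_+^1=h_+$ and the other profiles zero. The proof also shows that $\Re(e^{it\Delta}h_\pm)$ takes values in $T_Q\cN$, and is a free wave for the complex structure of $T_Q\cN\cong\C^n$.
\end{remark}

\subsection{Outline of argument}
The only result on Schr\"odinger maps that we quote is the local theory for smooth data.

\begin{theorem}[\cite{DW,McG}]\label{local}
For $u_0\in\mathcal H_Q$, equation \eqref{SM} has a unique solution $u\in C((T_-,T_+);\mathcal H_Q)$ on a maximal open interval containing $0$. If $T_+<\infty$, then $\|u(t)-Q\|_{H^k}$ is unbounded on $[0,T_+)$ for some $k$.
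\end{theorem}

Let $u$ be such a solution with $\|\nabla u\|_{L^2}\le E$. Implicit constants may depend on $E$ and $\cN$, and $\delta>0$ is small in terms of $E$ and $\cN$. On a compact interval $I=[t_0,t_1]$ we make the bootstrap assumption
\begin{equation}\label{boot}
\|\nabla u\|_{L^4_{t,x}(I\times\R^2)}\le\delta,\qquad \sup_{t\in I}\|\nabla u(t)\|_{\cB}\le\delta .
\end{equation}
We will construct a unitary frame along $u$. In it, $J$ becomes $i$, $\bD_a$ becomes $D_a=\partial_a+A_a$, and $\nabla u$ becomes a function $\psi=(\psi_1,\psi_2)$ satisfying
\[
|\cL\psi|\lesssim|\psi|^3,\qquad \cL=D_t-iD_lD_l .
\]
Call a function \emph{regular} if it lies in $C^1(I;H^k)$ for all $k$. Theorem \ref{main} rests on two estimates.

\begin{proposition}[Strichartz estimate]\label{pStr}
Under \eqref{boot}, every regular $V$ satisfies
\[
\|V\|_{L^\infty_tL^2_x}+\|V\|_{L^4_{t,x}}\lesssim\|V(t_0)\|_{L^2}+\|\cL V\|_{L^{4/3}_{t,x}} .
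\]
\end{proposition}

\begin{proposition}[Improved bounds]\label{pImp}
Under \eqref{boot}, if $\|\nabla u(t_0)\|_{\cB}\lesssim\delta^3$, then
\[
\|\nabla u\|_{L^4_{t,x}}\lesssim\delta^{3/2},\qquad \sup_{t\in I}\|\nabla u(t)\|_{\cB}\lesssim\delta^3 .
\]
\end{proposition}

Three things make the proof short.
\begin{enumerate}
\item The frame is obtained by parallel transport along a mollification of $u$, projected back to $\cN$. No auxiliary flow has to be solved or estimated, and the curvature tensor is never decomposed in frequency.
\item The bilinear estimate follows from the mass identity alone, and holds for an arbitrary connection.
\item The improvement in Proposition \ref{pImp} is superlinear in $\delta$. The cubic term is therefore estimated by H\"older's inequality, and no frequency envelopes are needed.
\end{enumerate}

Several ideas are borrowed. Transporting a frame from infinity along a smoothing of the map is the idea of Tao's caloric gauge \cite{TaoCal}, first applied to this equation in \cite{BIKT}. Mollifying and then projecting goes back to Schoen and Uhlenbeck \cite{SU} and Brezis and Nirenberg \cite{BN}; for related regularizations of wave maps see \cite{Tat}. The free bilinear estimate is Bourgain's \cite{Bou}. Proofs by two-particle functionals come from \cite{PV,CGT}; see also \cite{TaoNote,IT}. The version used here is Kato's smoothing argument \cite{Kato} applied to a tensor product. From \cite{DM} we take two steps of strategy: the magnetic term is tested against a free wave using two bilinear estimates, and $L^4$ smallness is recovered from Besov smallness by a bilinear estimate. No lemma of \cite{DM} is used.

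Besides the inequalities of Bernstein, Gagliardo--Nirenberg and Hardy--Littlewood--Sobolev, the maximal theorem and Littlewood--Paley theory \cite{Stein}, we use two classical facts. The first is the Strichartz estimate \cite{TaoBook},
\begin{equation}\label{free}
\|V\|_{L^\infty_tL^2_x}+\|V\|_{L^4_{t,x}}\lesssim\|V(t_*)\|_{L^2}+\|(\partial_t-i\Delta)V\|_{L^{4/3}_{t,x}},\qquad t_*\in I .
\end{equation}
The second is the Coifman--Meyer theorem \cite{CM}: if $|\partial^\gamma\sigma(\xi,\zeta)|\lesssim_\gamma(|\xi|+|\zeta|)^{-|\gamma|}$ for all $\gamma$, then the bilinear multiplier $T_\sigma$ maps $L^2\times L^4$ to $L^{4/3}$.

Section \ref{sWarm} proves the bilinear estimate. Sections \ref{sMoll} and \ref{sGauge} construct and estimate the frame. The two propositions are proved in Section \ref{sFlow}, and Theorem \ref{main} in Section \ref{sProof}.

\section{A warmup result}\label{sWarm}

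In this section $A_t,A_1,A_2$ are arbitrary smooth skew-Hermitian matrices on $I\times\R^2$, bounded together with their derivatives. Write $A=(A_1,A_2)$, $D_a=\partial_a+A_a$ and $\cL_A=D_t-iD_lD_l$. With $\langle V,W\rangle=\bar V\cdot W$, every regular $V$ obeys the mass identity
\begin{equation}\label{mass}
\partial_t|V|^2+2\partial_l\Im\langle V,D_lV\rangle=2\Re\langle V,\cL_AV\rangle .
\end{equation}
Define
\begin{align*}
[V]_A^2&=\|V\|_{L^\infty_tL^2_x}^2+\big\||V||\cL_AV|\big\|_{L^1_{t,x}}+\big\||A||V|\big\|_{L^2_{t,x}}^2,\\
\cI(V,W)&=\sup_{y\in\R^2}\big\||V(t,x)||W(t,x+y)|\big\|_{L^2_{t,x}} .
\end{align*}
Integrating \eqref{mass} gives
\begin{equation}\label{mass2}
[V]_A^2\lesssim\|V(t_0)\|_{L^2}^2+\big\||V||\cL_AV|\big\|_{L^1_{t,x}}+\big\||A||V|\big\|_{L^2_{t,x}}^2 .
\end{equation}
The quantity $\cI$ is symmetric. By Minkowski's inequality and Fubini's theorem, convolution in $x$ satisfies
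\begin{equation}\label{conv}
\cI(V,K*W)\le\|K\|_{L^1}\cI(V,W),\qquad
\cI\big(V,(|K|^2*|W|^2)^{1/2}\big)\le\|K\|_{L^2}\cI(V,W).
\end{equation}

\begin{lemma}[Bilinear estimate]\label{lBil}
Let $A,A'$ be two connections as above, let $\omega$ be a unit vector, and let $0<6\mu\le\lambda$. If $V,W$ are regular, with spatial Fourier supports in $\{\xi\cdot\omega\ge\lambda\}$ and $\{|\xi|\le\mu\}$ respectively, then
\[
\cI(V,W)\lesssim(\mu/\lambda)^{1/2}\,[V]_A\,[W]_{A'} .
\]
\end{lemma}

\begin{proof}
After a rotation, and a translation of $W$ and $A'$, it suffices to bound $\||V||W|\|_{L^2_{t,x}}$ when $\omega=(1,0)$. Take a real Schwartz function $\eta$ on $\R$ with $\eta(0)=1$ and $\operatorname{supp}\hat\eta\subset[-1,1]$. Put $\chi(s)=\int_{-\infty}^s\eta^2$ and
\begin{align*}
M(t)&=\iint\chi(\mu(x_1-y_1))\,|V(t,x)|^2|W(t,y)|^2\,dx\,dy,\\
Z(t,x,y)&=\eta(\mu(x_1-y_1))\,V(t,x)\otimes W(t,y).
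\end{align*}
Apply \eqref{mass} to $V$ and to $W$ and integrate by parts. Since $\eta$ is real,
\[
M'(t)\ge2\mu\Im\iint\langle Z,(\partial_{x_1}-\partial_{y_1})Z\rangle
-2\mu\iint\big(|A(x)|+|A'(y)|\big)|Z|^2-\mathcal E(t),
\]
where $\mathcal E$ collects the terms containing $\cL_AV$ or $\cL_{A'}W$. As $\chi$ is bounded, both $\sup_I|M|$ and $\int_I|\mathcal E|$ are $\lesssim[V]_A^2[W]_{A'}^2$.

The Fourier transform of $Z$ in $(x,y)$ is supported where $\xi_1-\zeta_1\ge\lambda-3\mu\ge\lambda/2$ and $|\zeta|\le2\mu$. By Plancherel, the first term on the right is at least $\mu\lambda\iint|Z|^2$. In the second term use $2\mu|A|\le\frac14\mu\lambda+|A|^2$, which holds because $4\mu\le\lambda$, and the same bound for $A'$. Integrating in time,
\[
\mu\lambda\int_I\iint|Z|^2\lesssim[V]_A^2[W]_{A'}^2 .
\]
Finally, Bernstein's inequality in $y$ gives
\[
|V(t,x)|^2|W(t,x)|^2=|Z(t,x,x)|^2\lesssim\mu^2\int|Z(t,x,y)|^2dy .\qedhere
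\]
\end{proof}

To apply the lemma we cut each dyadic annulus into four sectors. Let $\alpha=(\lambda_\alpha,\omega_\alpha)$ range over $2^{\mathbb Z}\times\{(\pm1,0),(0,\pm1)\}$. Fix a smooth partition of unity $\sum p_\alpha=1$ on $\R^2\setminus\{0\}$, consisting of dyadic dilates of four functions, with $p_\alpha$ supported in $\{|\xi|\le2\lambda_\alpha,\ \xi\cdot\omega_\alpha\ge\lambda_\alpha/4\}$. Let $\tilde p_\alpha$ be similar real cutoffs, equal to $1$ on $\operatorname{supp}p_\alpha$ and supported in
\[
\Omega_\alpha=\{|\xi|\le4\lambda_\alpha,\ \xi\cdot\omega_\alpha\ge\lambda_\alpha/8\}.
\]
Let $P_\alpha,\tilde P_\alpha$ be the corresponding multipliers, and write $f_\alpha=P_\alpha f$. Then
\begin{equation}\label{LP}
\|f\|_{\cB}\sim\sup_\alpha\|f_\alpha\|_{L^2},\qquad
\Big\|\Big(\sum_\alpha|f_\alpha|^2\Big)^{1/2}\Big\|_{L^p}\sim\|f\|_{L^p}\quad(1<p<\infty).
\end{equation}
Lemma \ref{lBil} applies to functions with Fourier supports in $\Omega_\alpha$ and $\Omega_\beta$ whenever $\lambda_\beta\le2^{-8}\lambda_\alpha$.

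\section{Mollifying the Map}\label{sMoll}

Let $\II$ be the second fundamental form of $\cN$, so that $\partial_aX=\bD_aX+\II(\partial_au,X)$ for tangent fields $X$. Since $J$ is parallel, \eqref{SM} can be written
\begin{equation}\label{ext}
u_t=\partial_l(J\partial_lu)-\II(\partial_lu,J\partial_lu).
\end{equation}
Fix $\varphi\ge0$ smooth, even, supported in the unit disc and of integral $1$. With $\Phi_r(x)=r^{-2}\Phi(x/r)$, put
\[
U(r,t,x)=\varphi_r*u=\int\varphi(y)\,u(t,x-ry)\,dy,\qquad r\ge0 .
\]
Then
\begin{equation}\label{dU}
\partial_jU=\varphi_r*\partial_ju,\qquad \partial_rU=-(y_l\varphi)_r*\partial_lu,
\end{equation}
and $y_l\varphi$ has mean zero. Set
\[
G=\sum_{m\le2}r^m|\nabla^m\partial_rU|,\qquad g=\Big(\int_0^\infty G^2\,\frac{dr}r\Big)^{1/2}.
\]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. By \eqref{dU}, Cauchy--Schwarz and the continuous Littlewood--Paley inequality, at each time
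\begin{equation}\label{Ubds}
G\lesssim r^{-1},\qquad r^m|\nabla^{m+1}U|\lesssim\min\big(r^{-1},\mathcal M(\nabla u)\big),\qquad
\|g\|_{L^p}\lesssim\|\nabla u\|_{L^p},
\end{equation}
for $m\le2$ and $p=2,4$.

\begin{lemma}\label{lMoll}
At each time,
\begin{gather}
\operatorname{dist}(U,\cN)\lesssim\|\nabla u\|_{\cB},\label{close}\\
\sup_x\int_0^\infty r|\nabla U|^2dr\lesssim1,\qquad
\Big\|\Big(\int_0^\infty r|\partial_tU|^2dr\Big)^{1/2}\Big\|_{L^4}\lesssim\|\nabla u\|_{L^4}.\label{sq}
\end{gather}
\end{lemma}

\begin{proof}
Split $u-Q=w_{lo}+w_{hi}$ at frequency $1/r$. The distance from $U(r,x)$ to $\cN$ is at most the average of $|U(r,x)-u(y)|$ over $|y-x|\le r$. This average is
\[
\lesssim r\|\nabla w_{lo}\|_{L^\infty}+r^{-1}\|w_{hi}\|_{L^2}\lesssim\|\nabla u\|_{\cB},
\]
which is \eqref{close}. Next, Cauchy--Schwarz gives
\[
|\nabla U|^2\lesssim\int\frac{|\hat\varphi(r\xi)|}{|\xi|}\,d\xi\int|\hat\varphi(r\xi)||\xi||\widehat{\nabla u}|^2d\xi
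\lesssim\frac1r\int|\hat\varphi(r\xi)||\xi||\widehat{\nabla u}|^2d\xi .
\]
Multiplying by $r$ and integrating gives the first bound in \eqref{sq}. For the second, \eqref{ext} shows that
\[
r\partial_tU=(\partial_l\varphi)_r*(J\partial_lu)+O\big(r\varphi_r*|\nabla u|^2\big).
\]
We take the norm in $L^4_xL^2(dr/r)$. The first term is a Littlewood--Paley square function of $J\nabla u$. Since $\|r\varphi_r(y)\|_{L^2(dr/r)}\lesssim|y|^{-1}$, the second contributes at most a constant times
\[
\big\||y|^{-1}*|\nabla u|^2\big\|_{L^4}\lesssim\|\nabla u\|_{L^{8/3}}^2\le\|\nabla u\|_{L^2}\|\nabla u\|_{L^4}.\qedhere
\]
\end{proof}

\section{The Gauged Equation}\label{sGauge}

Assume \eqref{boot}. By \eqref{close}, $U$ stays in a small tubular neighborhood of $\cN$, on which the nearest point projection $\Pi$ is smooth with bounded derivatives. Put $v=\Pi(U)$, so that $v|_{r=0}=u$. By the chain rule and \eqref{Ubds}, for $m\le2$,
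\begin{equation}\label{vbds}
r^m|\nabla^m\partial_rv|\lesssim G\lesssim r^{-1},\qquad
r^m|\nabla^{m+1}v|\lesssim\min\big(r^{-1},\mathcal M(\nabla u)\big).
\end{equation}

\subsection{The frame}
All $(t,x)$ derivatives of $u-Q$, including the zeroth, are in $C(I;L^2)$. Hence all $(t,x)$ derivatives of $v-Q$ are $O((1+r)^{-1})$, and those of $\partial_rv$ are $O((1+r)^{-2})$. The constants here depend on the solution and serve only to justify the construction. In the linear ODE for parallel transport along $r\mapsto v(r,t,x)$, the coefficients and their $(t,x)$ derivatives are thus integrable in $r$. So a fixed unitary basis of $T_Q\cN$ can be transported from $r=\infty$. This gives a smooth unitary frame $e_1,\dots,e_n$ along $v$, whose $(t,x)$ derivatives are bounded and tend to zero as $r\to\infty$.

Use the frame to identify $(T_v\cN,J)$ with $(\C^n,i)$. Then $\bD_a$ becomes $D_a=\partial_a+A_a$ with $A_a$ skew-Hermitian and $A_r=0$. The commutator $F_{ab}=[D_a,D_b]$ is the matrix of the curvature $R(\partial_av,\partial_bv)$. Since $F_{ra}=\partial_rA_a$,
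\begin{equation}\label{Aform}
A_a(r)=-\int_r^\infty F_{ra}\,dr',\qquad |F_{ra}|\lesssim|\partial_rU||\partial_aU|,\qquad a=t,1,2 .
\end{equation}
Let $e$ be the $N\times n$ matrix with columns $e_k-iJe_k$. Its derivatives are
\begin{equation}\label{de}
\partial_je=eA_j+\II(\partial_jv,e).
\end{equation}
Unless $r$ is displayed, $e$ and $A$ are evaluated at $r=0$. The components of $\partial_au$ in the frame are $\psi_a=e^*\partial_au$. Thus $\partial_au=\Re(e\psi_a)$, and $\psi=(\psi_1,\psi_2)$ is regular with $|\psi|=|\nabla u|$. Matrices act on each $\C^n$ component of such tuples.

Equation \eqref{SM} reads $\psi_t=iD_l\psi_l$, and the connection is torsion free, so $D_a\psi_b=D_b\psi_a$. Therefore $D_t\psi_j=iD_jD_l\psi_l=iD_lD_l\psi_j+iF_{jl}\psi_l$. With $\cL=\cL_A$, this says
\begin{equation}\label{psieq}
\cL\psi_j=iF_{jl}\psi_l,\qquad|\cL\psi|\lesssim|\psi|^3 .
\end{equation}

\subsection{Bounds on the connection}

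\begin{lemma}\label{lA}
At each time in $I$,
\[
\|A\|_{L^2}+\|\nabla e\|_{L^2}\lesssim1,\qquad
\|A\|_{L^4}\lesssim\|\nabla u\|_{L^4},\qquad
\|A_t\|_{L^2}+\|\nabla A\|_{L^2}\lesssim\|\nabla u\|_{L^4}^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{Aform} and Cauchy--Schwarz, $|A_a|\lesssim g\,(\int_0^\infty r|\partial_aU|^2dr)^{1/2}$. With \eqref{Ubds}, \eqref{sq} and \eqref{de}, this gives every bound except the one for $\nabla A$.

The entries of $F=(F_{r1},F_{r2})$ are multilinear in $\partial_rv,\nabla v,e,\bar e$, with coefficients that are smooth functions of $v$. By \eqref{vbds}, $|F|\lesssim r^{-2}$. So \eqref{Aform} and \eqref{de} give $|A(r)|+|\nabla e(r)|\lesssim r^{-1}$. It follows that $|\nabla F|\lesssim r^{-3}$, and then in the same way $|\nabla A(r)|+|\nabla^2e(r)|\lesssim r^{-2}$. Using \eqref{vbds} once more,
\[
|F|+r^2|\nabla^2F|\lesssim G\,\mathcal M(\nabla u).
\]
Since $\int_0^\infty(r|\xi|)^2(1+r^2|\xi|^2)^{-2}\frac{dr}r\lesssim1$, Cauchy--Schwarz gives
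\[
|\xi|^2|\hat A(\xi)|^2\lesssim\int_0^\infty(1+r^2|\xi|^2)^2|\hat F(r,\xi)|^2\,\frac{dr}r .
\]
By Plancherel, $\|\nabla A\|_{L^2}\lesssim\|g\,\mathcal M(\nabla u)\|_{L^2}\lesssim\|\nabla u\|_{L^4}^2$.
\end{proof}

\begin{lemma}\label{lBesov}
At each time in $I$, $\|\psi\|_{\cB}\sim\|\nabla u\|_{\cB}$.
\end{lemma}

\begin{proof}
Let $a$ be $e$ or $e^*$. Bernstein's inequality and Lemma \ref{lA} give
\[
\|\tilde P_\alpha a\tilde P_\beta f\|_{L^2}\lesssim\lambda_\alpha^{-1}\|\nabla(a\tilde P_\beta f)\|_{L^2}
\lesssim\frac{\lambda_\beta}{\lambda_\alpha}\big(\|a\|_{L^\infty}+\|\nabla a\|_{L^2}\big)\|f\|_{L^2}
\lesssim\frac{\lambda_\beta}{\lambda_\alpha}\|f\|_{L^2}.
\]
Taking adjoints gives the same bound with $\lambda_\alpha/\lambda_\beta$. Summing the smaller of the two over $\beta$ shows that multiplication by $a$ is bounded on $\cB$.
\end{proof}

The next lemma says that, as a weight, $|A|$ is no worse than $\sum\lambda_\beta^{-1}|\psi_\beta|^2$ and its translates.

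\begin{lemma}\label{lWeight}
For every regular $V$,
\[
\int_I\int|A||V|^2\lesssim\sum_\beta\lambda_\beta^{-1}\,\cI(V,\psi_\beta)^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{Aform} and \eqref{dU}, $|A|$ is bounded by a finite sum of terms $C\int_0^\infty|\Phi_r*(e\psi)|^2dr$ with $\Phi\in C_c^\infty$ real. We claim that
\begin{equation}\label{claim}
\cI\big(V,\Phi_r*(e\psi_\beta)\big)\lesssim\min\big(1,(r\lambda_\beta)^{-1}\big)\,\cI(V,\psi_\beta).
\end{equation}
The bound with $1$ follows from \eqref{conv}, as $e$ is bounded. For the other, write $\psi_\beta=\lambda_\beta^{-1}\partial f$, where $\partial=\omega_\beta\cdot\nabla$ and $f$ is the convolution of $\psi_\beta$ with a kernel of $L^1$ norm $O(1)$. Then
\begin{align*}
\lambda_\beta|\Phi_r*(e\psi_\beta)|&=\big|r^{-1}(\partial\Phi)_r*(ef)-\Phi_r*((\partial e)f)\big|\\
&\lesssim r^{-1}|(\partial\Phi)_r|*|f|+\|\nabla e\|_{L^2}\big(\Phi_r^2*|f|^2\big)^{1/2}.
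\end{align*}
Since $\|\Phi_r\|_{L^2}\lesssim r^{-1}$, \eqref{conv} and Lemma \ref{lA} prove \eqref{claim}. Hence
\[
\int_I\int|A||V|^2\lesssim\int_0^\infty\Big(\sum_\beta\min\big(r\lambda_\beta,(r\lambda_\beta)^{-1}\big)^{1/2}\,\lambda_\beta^{-1/2}\cI(V,\psi_\beta)\Big)^2\frac{dr}r ,
\]
and Schur's test finishes the proof.
\end{proof}

\section{Estimates along the flow}\label{sFlow}

We continue to assume \eqref{boot}. In this section $\|\cdot\|_p$ is the norm of $L^p(I\times\R^2)$. Expanding $\cL$ and integrating Lemma \ref{lA} in time,
\begin{equation}\label{expand}
\cL=\partial_t-i\Delta-2iA_l\partial_l+\Theta,\qquad
\|A\|_4\lesssim\delta,\qquad\|\nabla A\|_2+\|\Theta\|_2\lesssim\delta^2,
\end{equation}
where $\Theta=A_t-i(\partial_lA_l)-iA_lA_l$.

\subsection{Frequency localization}

\begin{lemma}\label{lComm}
For every regular $V$,
\[
\Big(\sum_\alpha\|\cL V_\alpha\|_{4/3}^2\Big)^{1/2}\le\Big\|\Big(\sum_\alpha|\cL V_\alpha|^2\Big)^{1/2}\Big\|_{4/3}\lesssim\|\cL V\|_{4/3}+\delta^2\|V\|_4 .
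\]
\end{lemma}

\begin{proof}
The first inequality is Minkowski's. For the second, write
\[
\cL V_\alpha=P_\alpha(\cL V-\Theta V)+\Theta V_\alpha+2i[P_\alpha,A_l]\partial_lV .
\]
The first two terms are handled by \eqref{LP}, \eqref{expand} and H\"older's inequality. For the third, by Khinchin's inequality and \eqref{expand} it suffices to prove, at fixed time, the Calder\'on commutator estimate
\begin{equation}\label{Cald}
\|[T,A_j]\partial_jV\|_{L^{4/3}_x}\lesssim\|\nabla A\|_{L^2_x}\|V\|_{L^4_x},\qquad j=1,2,
\end{equation}
uniformly over finite sums $T=\sum\pm P_\alpha$.

The symbol $m$ of $T$ satisfies uniform Mikhlin bounds. Let $\xi$ be the frequency of $A_j$ and $\zeta$ that of $V$. Take $\kappa(\xi,\zeta)$ smooth away from the origin and homogeneous of degree zero, equal to $1$ for $|\xi|\le|\zeta|/4$ and to $0$ for $|\xi|\ge|\zeta|/2$. Then
\[
\big(m(\xi+\zeta)-m(\zeta)\big)\zeta_j=\xi\cdot\sigma+\big(m(\xi+\zeta)-m(\zeta)\big)\,\xi\cdot\sigma',
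\]
where
\[
\sigma=\kappa\,\zeta_j\int_0^1\nabla m(\zeta+\theta\xi)\,d\theta,\qquad\sigma'=(1-\kappa)\frac{\zeta_j\xi}{|\xi|^2}
\]
are Coifman--Meyer symbols. Thus
\[
[T,A_j]\partial_jV=T_\sigma(\nabla A_j,V)+TT_{\sigma'}(\nabla A_j,V)-T_{\sigma'}(\nabla A_j,TV),
\]
and \eqref{Cald} follows.
\end{proof}

By \eqref{psieq} and \eqref{boot}, Lemma \ref{lComm} gives
\begin{equation}\label{force}
\Big(\sum_\alpha\|\cL\psi_\alpha\|_{4/3}^2\Big)^{1/2}\le\Big\|\Big(\sum_\alpha|\cL\psi_\alpha|^2\Big)^{1/2}\Big\|_{4/3}\lesssim\delta^3 .
\end{equation}
Now sum \eqref{mass2} over the pieces $\psi_\beta$. By Cauchy--Schwarz in $\beta$, \eqref{LP} and \eqref{force},
\begin{equation}\label{sumpsi}
\sum_\beta[\psi_\beta]_A^2\lesssim\|\psi(t_0)\|_{L^2}^2+\|\psi\|_4\,\delta^3+\|A\|_4^2\|\psi\|_4^2\lesssim1 .
\end{equation}

\subsection{The estimate at one frequency}

\begin{lemma}\label{lOne}
For every regular $V$ and every $\alpha$,
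\[
\|V_\alpha\|_4+[V_\alpha]_A\lesssim\|V_\alpha(t_0)\|_{L^2}+\|\cL V_\alpha\|_{4/3}.
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_\alpha$. Let $Y$ be regular with Fourier support in $\Omega_\alpha$, and let $A'$ be either $A$ or the zero connection. For $\lambda_\beta\le2^{-8}\lambda$, bound $\cI(Y,\psi_\beta)$ by Lemma \ref{lBil}. For the other $\beta$, use $\cI(Y,\psi_\beta)\le\|Y\|_4\|\psi_\beta\|_4\lesssim\delta\|Y\|_4$. With \eqref{sumpsi}, this gives
\begin{equation}\label{smooth}
\sum_\beta\lambda_\beta^{-1}\cI(Y,\psi_\beta)^2\lesssim\lambda^{-1}\big([Y]_{A'}^2+\delta^2\|Y\|_4^2\big).
\end{equation}

We estimate $\|V_\alpha\|_4$ by duality. Take $f\in C_c^\infty(I\times\R^2)$ with $\|f\|_{4/3}\le1$, and solve
\[
(\partial_t-i\Delta)Y=\tilde P_\alpha f,\qquad Y(t_1)=0 .
\]
By \eqref{free}, $\|Y\|_4+[Y]_0\lesssim1$. Integrating by parts and using \eqref{expand},
\[
\int_I\int\langle f,V_\alpha\rangle=-\int\langle Y,V_\alpha\rangle\big|_{t=t_0}-\int_I\int\langle Y,\cL V_\alpha-\Theta V_\alpha+2iA_l\partial_lV_\alpha\rangle .
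\]
Only the last term needs more than H\"older's inequality. By \eqref{conv}, $\cI(\nabla V_\alpha,\psi_\beta)\lesssim\lambda\,\cI(V_\alpha,\psi_\beta)$. So Lemma \ref{lWeight}, together with \eqref{smooth} for $(Y,0)$ and for $(V_\alpha,A)$, gives
\[
\int_I\int|A||Y||\nabla V_\alpha|\le\Big(\int_I\int|A||Y|^2\Big)^{1/2}\Big(\int_I\int|A||\nabla V_\alpha|^2\Big)^{1/2}\lesssim[V_\alpha]_A+\delta\|V_\alpha\|_4 .
\]
Therefore
\[
\|V_\alpha\|_4\lesssim\|V_\alpha(t_0)\|_{L^2}+\|\cL V_\alpha\|_{4/3}+[V_\alpha]_A+\delta\|V_\alpha\|_4 .
\]
On the other hand, \eqref{mass2} and \eqref{expand} give
\[
[V_\alpha]_A\lesssim\|V_\alpha(t_0)\|_{L^2}+\|V_\alpha\|_4^{1/2}\|\cL V_\alpha\|_{4/3}^{1/2}+\delta\|V_\alpha\|_4 .
\]
Combine these two bounds. Since $\|V_\alpha\|_4$ is finite and $\delta$ is small, Young's inequality lets us absorb it on the left.
\end{proof}

\subsection{Proofs of the propositions}

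\begin{proof}[Proof of Proposition \ref{pStr}]
By \eqref{LP}, Minkowski's inequality and Lemmas \ref{lOne} and \ref{lComm},
\[
\|V\|_{L^\infty_tL^2_x}^2+\|V\|_4^2\lesssim\sum_\alpha\big([V_\alpha]_A^2+\|V_\alpha\|_4^2\big)\lesssim\|V(t_0)\|_{L^2}^2+\|\cL V\|_{4/3}^2+\delta^4\|V\|_4^2 .
\]
The last term is absorbed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pImp}]
Put $b_\alpha=\|\psi_\alpha\|_4+[\psi_\alpha]_A$. Lemma \ref{lOne}, Lemma \ref{lBesov} and \eqref{force} give
\[
\sup_\alpha b_\alpha\lesssim\delta^3,\qquad\sum_\alpha b_\alpha^2\lesssim1 .
\]
The first of these and Lemma \ref{lBesov} prove the Besov bound. For the $L^4$ bound use \eqref{LP}, then Lemma \ref{lBil} for separated frequencies and H\"older's inequality for comparable ones:
\[
\|\psi\|_4^4\lesssim\sum_{\lambda_\beta\le\lambda_\alpha}\big\||\psi_\alpha||\psi_\beta|\big\|_2^2\lesssim\sum_{\lambda_\beta\le\lambda_\alpha}\frac{\lambda_\beta}{\lambda_\alpha}\,b_\alpha^2b_\beta^2\lesssim\delta^6 .\qedhere
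\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sProof}

Reversing time replaces $J$ by $-J$, which is again a K\"ahler structure, so we consider only $t\ge0$. Take $\epsilon_*=\delta^3$. The function
\[
T\mapsto\|\nabla u\|_{L^4_{t,x}([0,T]\times\R^2)}+\sup_{0\le t\le T}\|\nabla u(t)\|_{\cB}
\]
is continuous on $[0,T_+)$ and is $O(\delta^3)$ at $T=0$. By Proposition \ref{pImp}, it is at most $\delta/2$ whenever it is at most $\delta$. Hence \eqref{boot} holds on every compact $I\subset[0,T_+)$. The frame at time $t$ depends only on $u(t)$, so it is defined on all of $[0,T_+)$.

We will use twice the Gagliardo--Nirenberg inequality $\|f\|_{L^8}^2\lesssim\|f\|_{L^2}\|\nabla f\|_{L^4}$, in the form
\begin{equation}\label{GN}
\big\||f|^2\big\|_{L^4_{t,x}}\lesssim\|f\|_{L^\infty_tL^2_x}\|\nabla f\|_{L^4_{t,x}} .
\end{equation}

\subsection{Higher derivatives}

\begin{lemma}\label{lHigh}
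On $[0,T_+)\times\R^2$, $\nabla u\in L^\infty_tH^k_x$ for every $k$, and $\nabla^2u\in L^4_{t,x}$.
\end{lemma}

\begin{proof}
Let $D^m\psi$ be the array of spatial covariant derivatives of order $m$. We show by induction that $D^m\psi\in L^\infty_tL^2_x\cap L^4_{t,x}$. This is known for $m=0$. Constants in this proof may depend on $m$. We have
\[
[\cL,D_j]V=F_{tj}V-iF_{lj}D_lV-iD_l(F_{lj}V).
\]
Together with \eqref{psieq} and $\psi_t=iD_l\psi_l$, this shows that $\cL D^m\psi$ is a sum of contractions of covariant derivatives of $R$ with factors $D^{m_k}\psi$. Each is bounded by a constant times
\begin{equation}\label{terms}
|D^{m_1}\psi|\cdots|D^{m_p}\psi|,\qquad p\ge3,\quad m_1\ge\dots\ge m_p,\quad m_1+\dots+m_p=m+3-p .
\end{equation}
We claim that on every compact $I\subset[0,T_+)$,
\begin{equation}\label{tame}
\|\cL D^m\psi\|_{L^{4/3}_{t,x}}\le C_m\|\psi\|_{L^4_{t,x}}^2\|D^m\psi\|_{L^4_{t,x}}+K_m,
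\end{equation}
where $C_m$ and $K_m$ do not depend on $I$, although $K_m$ may depend on $u$.

For $m=1$ the terms are $|\psi|^2|D\psi|$ and $|\psi|^4$. So \eqref{tame} follows from \eqref{GN} with $f=|\psi|$ and Kato's inequality $|\nabla|V||\le|DV|$.

Let $m\ge2$. The only term with $m_1=m$ is $|\psi|^2|D^m\psi|$. The other terms with $p=3$ are products of three functions already known to be in $L^4_{t,x}$. If $p\ge4$, then $m_1\le m-1$ and $m_2\le m-2$. For $j\le m-2$, the induction hypothesis and Kato's inequality give
\[
|D^j\psi|\in L^\infty_tH^1_x\cap L^4_tW^{1,4}_x\subset L^q_{t,x},\qquad6\le q<\infty .
\]
Put the first factor in $L^4_{t,x}$ and the others in $L^{2(p-1)}_{t,x}$. This proves \eqref{tame}.

Divide $[0,T_+)$ into finitely many intervals on which $C_m\|\psi\|_{L^4_{t,x}}^2$ is small. Proposition \ref{pStr} and \eqref{tame}, applied on compact subintervals of each in turn, complete the induction.

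By Kato's inequality and Sobolev embedding, every $D^m\psi$ is now also bounded. Differentiating repeatedly with $\partial_jX=\bD_jX+\II(\partial_ju,X)$ expresses $\nabla^{m+1}u$ as a sum of products of the $D^j\psi$ with bounded coefficients. The lemma follows.
\end{proof}

\subsection{Low frequencies}
Let $w=u-Q$. Let $\pi_q$ be the orthogonal projection onto $T_q\cN$, and put $z=\pi_Qw$ and $J_Q=J(Q)$. As $\cN$ is smooth and compact,
\begin{equation}\label{normal}
|w-z|+|w-\pi_uw|\lesssim|w|^2,\qquad|\pi_Q(1-\pi_u)|\lesssim|w| .
\end{equation}
Define $K(q)=(\pi_QJ(q)-J_Q\pi_Q)\pi_q$ for $q\in\cN$. Then $K(Q)=0$, and also $dK(Q)=0$. To see the latter, let $X$ be parallel along a curve through $Q$. Then $JX$ is parallel too, so the derivatives of $X$ and $JX$ at $Q$ are normal and are annihilated by $\pi_Q$. Thus $dK(Q)$ annihilates tangent vectors. It annihilates normal vectors because every $K(q)$ does and $K(Q)=0$.

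Consequently $|K(u)|\lesssim|w|^2$ and $|\nabla(K(u))|\lesssim|w||\nabla u|$. Applying $\pi_Q$ to \eqref{ext} and using \eqref{normal},
\begin{equation}\label{zeq}
(\partial_t-J_Q\Delta)z=\partial_l\big(K(u)\partial_lu\big)+O\big(|w||\nabla u|^2\big).
\end{equation}
The operator on the left is the free Schr\"odinger operator on $T_Q\cN\cong\C^n$.

\begin{lemma}\label{lLow}
On $[0,T_+)\times\R^2$, $\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^4_{t,x}}\lesssim\|w(0)\|_{L^2}$.
\end{lemma}

\begin{proof}
Work on $[0,T]$ with $T<T_+$, where $X=\|w\|_{L^4_{t,x}}$ and $Y=\|w\|_{L^\infty_tL^2_x}$ are finite. We may assume $X>0$. Pair \eqref{ext} with $w$. The first term drops out because $\partial_lu\cdot J\partial_lu=0$. The second is normal to $\cN$ at $u$, so \eqref{normal} gives $\frac d{dt}\|w\|_{L^2}^2\lesssim\int|w|^2|\nabla u|^2$. Hence
\begin{equation}\label{Ybd}
Y\lesssim\|w(0)\|_{L^2}+\delta X .
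\end{equation}
Split $z=z_{lo}+z_{hi}$ smoothly at a frequency $\lambda$. Apply \eqref{free} and \eqref{zeq} to $z_{lo}$, Bernstein's inequality to $z_{hi}$, and \eqref{normal} and \eqref{GN} to $w-z$. This gives
\begin{gather*}
\|z_{lo}\|_{L^4_{t,x}}\lesssim\|w(0)\|_{L^2}+\lambda\delta X^2+\delta^2X,\\
\|z_{hi}\|_{L^4_{t,x}}\lesssim\lambda^{-1}\delta,\qquad\|w-z\|_{L^4_{t,x}}\lesssim\delta Y .
\end{gather*}
Choosing $\lambda=1/X$ yields $X\lesssim\|w(0)\|_{L^2}+\delta X+\delta Y$. Add \eqref{Ybd} and absorb the terms containing $\delta$.
\end{proof}

\subsection{Global existence and scattering}
By Lemmas \ref{lHigh} and \ref{lLow}, $w$ is bounded in every $H^k$ on $[0,T_+)$. Theorem \ref{local} gives $T_+=\infty$, as well as uniqueness. The same bounds and \eqref{SM} show that $w$ is Lipschitz on $[0,\infty)\times\R^2$. A Lipschitz function in $L^4_{t,x}$ tends to zero uniformly as $t\to\infty$, which is \eqref{decay}.

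The right side of \eqref{zeq} is $O(|w|^2|\nabla^2u|+|w||\nabla u|^2)$. Since $w$, $\nabla u$ and $\nabla^2u$ are in $L^4_{t,x}$, it lies in $L^{4/3}([0,\infty)\times\R^2)$. By \eqref{free}, $e^{-tJ_Q\Delta}z(t)$ converges in $L^2$ to some $z_+:\R^2\to T_Q\cN$. Also
\[
\|w(t)-z(t)\|_{L^2}\lesssim\|w(t)\|_{L^\infty}\|w(t)\|_{L^2}\to0 .
\]
Thus $w(t)-e^{tJ_Q\Delta}z_+\to0$ in $L^2$. The uniform $H^k$ bounds show that $z_+$ lies in every $H^k$ and, by interpolation, that the convergence holds in every $H^k$.

Finally, $h_+=z_+-iJ_Qz_+$ satisfies $J_Qh_+=ih_+$. Therefore $e^{tJ_Q\Delta}z_+=\Re(e^{it\Delta}h_+)$, and \eqref{scat} follows. This proves Theorem \ref{main}. \qed

\end{document}
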